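# Well-spaced points and approximate Delaunay graphs by greedy packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller, Sheehy and Velingker showed that a size-optimal well-spaced superset of $n$ points in $\mathbb R^d$, with an approximate Delaunay graph, can be computed in expected time $2^{O(d)}(n\log n+m)$, where $m$ is the output size. They also obtained a hierarchical version of size $2^{O(d)}n$. We give a short, self-contained proof of both results. At scales $s=1,\frac12,\frac14,\dots$, our deterministic algorithm tries a fixed pattern of points around the input and keeps each one that is at distance at least $s$ from all points kept so far. It never examines a Voronoi cell.

## 1. The theorem

### Definitions

Write $|xy|$ for Euclidean distance and $B(x,r)$ for the closed ball. For a finite set $X$, the *feature size* $f_X(x)$ is the distance from $x$ to the second nearest point of $X$. It is 1-Lipschitz. For $v\in X$, it is the distance from $v$ to its nearest neighbor.

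If $X$ affinely spans $\mathbb R^d$, let $R_X(v)$ be the distance from $v\in X$ to the farthest vertex of its Voronoi cell. Such a set is *$\tau$-well-spaced* if $2R_X(v)\le\tau f_X(v)$ for all $v\in X$.

Two points form a *Delaunay edge* if their cells meet; we do not assume general position. The cells of a spanning set contain no line, so every nonempty face has a vertex. Hence
$$|uv|\le 2R_X(v)\quad\text{for every Delaunay edge }uv. \tag{1}$$

Fix $0<\eta<\frac12$. Following [10, 11], a set is *hierarchically $\tau$-well-spaced* if it is the union of a rooted tree of $\tau$-well-spaced sets, called *layers*, such that:

* Two layers share at most one point, and a shared point lies in every layer on the tree path between them.
* Each non-root layer shares a point $p$ with its parent $X$ and lies in $B(p,\eta f_X(p))$.

We use a real RAM with square roots. Hidden constants depend only on $\tau$ and $\eta$.

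**Theorem.** *Fix $\tau>4$, and let $P\subset\mathbb R^d$ have $n\ge2$ points.*

**(A)** *In deterministic time $2^{O(d)}(n\log n+m)$ one can compute a set $M\supseteq P$ of $m$ points and a graph $G$ on $M$ such that:*

1. *$M$ is $\tau$-well-spaced.*
2. *$f_P(v)\le 12f_M(v)$ for all $v\in M$.*
3. *$m\le 2^{O(d)}|M'|$ for every $\tau$-well-spaced $M'\supseteq P$.*
4. *$G$ contains every Delaunay edge and has maximum degree $2^{O(d)}$. Each of its edges $uv$ has length at most $\tau\min\{f_M(u),f_M(v)\}$.*

**(B)** *In deterministic time $2^{O(d)}n\log n$ one can compute a hierarchically $\tau$-well-spaced superset of $P$ of size $2^{O(d)}n$, with a graph as in (A4) on each layer.*

### Previous work

Size-optimal meshing goes back to Bern, Eppstein and Gilbert [1] and Ruppert [13]. In fixed dimension, Hudson, Miller and Phillips [6] achieved time $O_d(n\log\Delta+m)$, where $\Delta$ is the spread. Miller, Phillips and Sheehy [10] improved this to $O_d(n\log n+m)$ and introduced the hierarchy.

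The theorem is due to Miller, Sheehy and Velingker [11], with expected running times and with (A2) stated for a constant depending on $\tau$. Their analysis needs $\tau>4$ and gives the constant $4\tau/(\tau-4)$. I know of no other proof with singly exponential dependence on $d$.

Their proof starts from the greedy permutation algorithm of Har-Peled and Mendel [4], which Chubet, Sheehy and Sheth [3] have since simplified and derandomized. It locates points by walking through Voronoi cells, finds Steiner points by the ellipsoid method, and deletes Steiner points that obstruct later input points. It then shows that sizing and quality invariants survive all these operations. For the boundary, size optimality, the linear size of a hierarchy and its extension to a single well-spaced set, it refers to earlier work.

### What is new

The contribution is the proof. It needs no greedy permutation, linear programming, walks, deletion of points, or quality invariant for intermediate sets. It also uses no result from the meshing literature. Two observations replace these.

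* If the input is revealed at resolution $\varepsilon s$ while Steiner points are packed at resolution $s$, no Steiner point is ever in the way. Quality and sizing then follow from the triangle inequality.
* One counting lemma, applied to three different sets, gives size optimality, the running time, and the linear size of the hierarchy.

Several ingredients are known, and we prove the versions we need. Obtaining well-spaced points from packings is an idea of Miller et al. [12]. Refinement ordered by scale, without a triangulation, appears in [5, 7]. Our active points play the role of the crowded boxes of [1]. Lemma 1 is the split tree of Callahan and Kosaraju [2], and Lemma 2 is the usual way to inherit neighbors in a hierarchy of nets [4]. Section 5 uses the cluster tree of Krznaric and Levcopoulos [8], in the relaxed form of Löffler and Mulzer [9], who also prove a planar quadtree analogue of Lemma 5.

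## 2. Two tools

Call a set *$s$-sparse* if, for every constant $c$, each ball of radius $cs$ contains $2^{O(d)}$ of its points. We use two volume bounds for a ball of radius $r$.

* It contains at most $(2r/\delta+1)^d$ points of a *$\delta$-separated* set, that is, a set with pairwise distances at least $\delta$.
* It meets at most $(5r/\delta+5)^d$ interior-disjoint cubes of diameter $\delta$. Indeed, each cube has volume $(\delta/\sqrt d)^d$, while the unit ball has volume at most $(2\pi e/d)^{d/2}<(5/\sqrt d)^d$.

The *leader* of a subset of $P$ is its first point in the input order. Its *width* is $\sqrt d$ times the longest side of its bounding box, and is at least its diameter. The *split tree* has root $P$, and each node with more than one point is split in two by bisecting the longest side of its bounding box.

For $t>0$, the *$t$-clusters* are the maximal nodes of width at most $t$. They partition $P$. As $t$ decreases, the partition is refined and leaders remain leaders.

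**Lemma 1.** *The split tree can be built in time $O(dn\log n)$. The leaders of the $t$-clusters form a $t$-sparse set.*

*Proof.* Keep the points in $d$ cross-linked lists, sorted by the $d$ coordinates. The bounding box is read from the ends of the lists. To split a node, scan the relevant list from both ends alternately and unlink the smaller part. This costs $O(d)$ per point of that part.

Starting from a node with $k$ points, keep splitting the larger part until one point remains. Then distribute a saved copy of the lists among the parts that were split off, and recurse on them. This takes time $O(dk)$ outside the recursive calls, and each part has at most $k/2$ points. The time bound follows.

The cuts assign to each node a box-shaped region containing it, starting with $\mathbb R^d$ at the root. Cutting a node of width greater than $t$ leaves both new regions with side greater than $t/(2\sqrt d)$ in the coordinate that was cut, and does not change their other sides. So the leader of each $t$-cluster lies in a cube of diameter $t/2$ inside its region. These cubes have disjoint interiors. ∎

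**Lemma 2.** *Suppose a set starts with one point and grows in rounds. Each round has a scale $s$, at most half the previous scale, and the set is $s$-sparse throughout that round.*

*An operation supplies a point $x$ and an* anchor *$a(x)$, which was present before the round and is within $6s$ of $x$. It lists all present points within $12s$ of $x$. It may then insert $x$ and* link *it to the listed points. Any $k$ operations can be performed in time $2^{O(d)}k$.*

*Proof.* Regard points present before the round as their own anchors. If $y$ is present and $|xy|\le12s$, then $|a(x)a(y)|\le24s$. Earlier rounds had scale at least $2s$, so these anchors are equal or already linked.

Scan a working list of the links at $a(x)$, dropping those longer than $24s$, which no later search needs. Test $a(x)$, its remaining neighbors, and the points inserted in this round that are anchored at any of these. All tested points lie within $30s$ of $a(x)$, so there are $2^{O(d)}$ of them. Each insertion creates $2^{O(d)}$ links, and each link is dropped at most once from each of its two lists. ∎

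## 3. The algorithm and its quality

Fix $0<\varepsilon\le\frac17$ with $4(1+\varepsilon)/(1-\varepsilon)\le\tau$. Translate and scale so that the leader $o$ of $P$ is the origin and $\max_{p\in P}|op|=\varepsilon$. Let $D=B(o,5)$. We prepare two sets in time $2^{O(d)}$.

* The *pattern* $Z$ is the part of the grid $\frac{\varepsilon}{4\sqrt d}\mathbb Z^d$ inside $D$, enumerated one coordinate at a time. By the cube bound, $|Z|=2^{O(d)}$. Rounding coordinates toward zero shows that every point of $D$ is within $\varepsilon/4$ of $Z$.
* Project $Z\setminus\{o\}$ radially onto the sphere $\partial D$. Every point of $\partial D$ is within $\varepsilon/2$ of a projected point. The *cage* $Y$ is a maximal $\frac{1-\varepsilon}2$-separated subset of the projected points. Every point of $\partial D$ is at distance less than $\frac12$ from $Y$. In particular, $Y$ affinely spans $\mathbb R^d$.

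In Sections 3 and 4, the *scales* are $1,\frac12,\frac14,\dots$, and each round is named by its scale. Round 1 has the single cluster $P$. Round $s\le\frac12$ uses the $\varepsilon s$-clusters. Thus in round $s$ every input point is within $\varepsilon s$ of its leader. A leader is *active* in round $s$ if its cluster is not a singleton or another leader lies within $2s$ of it.

> **Algorithm.** Start with $M=\{o\}\cup Y$. For $s=1,\frac12,\frac14,\dots$:
>
> 1. Add the new leaders of round $s$ to $M$. If no leader is active, stop.
> 2. For each active leader $p$ and each $z\in Z$ in turn, add the *Steiner point* $p+sz$ if its distance to the current $M$ is at least $s$.

Activity is an approximate test of feature size:

**(F1)** If $p$ is active in round $s$, then $f_P(p)\le2s$.

**(F2)** If $q\in P$ and $f_P(q)\le s$, then the leader of $q$ is active in round $s$. Indeed, $q$ and its nearest neighbor either share a cluster or have leaders at most $(1+2\varepsilon)s$ apart.

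By (F1), the algorithm stops. All clusters are then singletons, so $P\subseteq M$. No later round would have an active leader, so we may regard all rounds as executed. From now on, $M$ is the final set. We count $o$ and $Y$ as added in round 1 and record three more facts.

**(F3)** A Steiner point of round $t$ is at distance at least $t$ from all earlier points. These include the leaders of round $t$, so it is at distance at least $(1-\varepsilon)t$ from all of $P$.

**(F4)** Every point $v$ added in round $t$ has a *witness* $q\in P$ with $|vq|\le5t$ and $f_P(q)\le2t$. In round 1, take $o$. For a later Steiner point, take the leader that generated it. For a later input point, take $v$ itself, which is within $2\varepsilon t$ of its previous leader.

**(F5)** Every point of $M\setminus Y$ lies in $D$ at distance at least 1 from $Y$. For Steiner points of round 1, this is the insertion rule. All the others lie in $B(o,2.5+\varepsilon)$.

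Call $v\in M$ *$s$-fine* if some $q\in P$ satisfies $|vq|\le3.5s$ and $f_P(q)\le s$. We show that fine points have small cells, and that points with a close neighbor are fine.

**Lemma 3.** *Let $v\in M$ and let $s$ be a scale. If $v$ is $s$-fine or $s=1$, then $R_M(v)\le(1+\varepsilon)s$.*

*Proof.* If $p$ is active in round $s$, step 2 ensures that
$$\text{every point of }B(p,5s)\text{ is within }(1+\varepsilon)s\text{ of }M. \tag{2}$$

Suppose $q$ shows that $v$ is $s$-fine. By (F2), the leader $p$ of $q$ is active. The ball $B(p,5s)$ contains $B(v,(1.5-\varepsilon)s)$, and $1.5-\varepsilon>1+\varepsilon$. The cell of $v$ is convex and contains $v$. If it extended beyond distance $(1+\varepsilon)s$ from $v$, it would therefore do so inside $B(p,5s)$, contradicting (2).

For $s=1$, apply (2) with $p=o$. It remains to show that every Voronoi vertex lies in $D$. Let $x\notin D$, let $y$ be the point where the segment $ox$ crosses $\partial D$, and choose $c\in Y$ with $|yc|<\frac12$. For any $u\in M\setminus Y$, (F5) gives $|yu|>|yc|$ and $|ou|\le|oc|$. The halfspace $\{w:|wu|\le|wc|\}$ thus contains $o$ but not $y$, and hence not $x$.

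So all nearest points of $x$ belong to $Y$. A Voronoi vertex is the circumcenter of $d+1$ affinely independent nearest points. For points of $Y$ this circumcenter is $o$, so $x$ is not a vertex. ∎

**Lemma 4.** *Let $v\in M$ and let $s\le\frac12$ be a scale. If $f_M(v)<(1-\varepsilon)s$, then $v$ is $s$-fine.*

*Proof.* Let $u$ be the nearest neighbor of $v$. Neither is a cage point, by (F5) and the separation of $Y$. If both are input points, take $q=v$. Otherwise let $w$ be the last added Steiner point among $u,v$, and let $t$ be its round. By (F3), $|uv|\ge(1-\varepsilon)t$, so $t\le s/2$. The witness $q$ of $w$ has $f_P(q)\le s$ and $|vq|\le|uv|+5t\le3.5s$. ∎

**Proof of (A1) and (A2).** Given $v\in M$, let $s$ be the largest scale with $f_M(v)\ge(1-\varepsilon)s/2$. Either $s=1$, or Lemma 4 shows that $v$ is $s$-fine. In both cases, Lemma 3 gives $R_M(v)\le(1+\varepsilon)s$. Also $f_P(v)\le5+\varepsilon$ in the first case and $f_P(v)\le4.5s$ in the second. Therefore
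$$\frac{2R_M(v)}{f_M(v)}\le\frac{4(1+\varepsilon)}{1-\varepsilon}\le\tau,
\qquad
\frac{f_P(v)}{f_M(v)}\le\frac{2(5+\varepsilon)}{1-\varepsilon}\le12. \qquad ∎$$

## 4. Size, time and the graph

For a nonempty proper subset $T$ of a finite set $X$, let $\operatorname{sep}_X(T)$ be the distance between $T$ and $X\setminus T$. Call $X$ *$C$-gap-free* if $\operatorname{sep}_X(T)\le C\operatorname{diam}T$ for every proper subset $T$ with at least two points.

*Every $\tau$-well-spaced set is $\tau$-gap-free.* To see this, take a closest pair $v\in T$, $u\in X\setminus T$. The open ball with diameter $uv$ contains no point of $X$, so $uv$ is a Delaunay edge. By (1), $|uv|\le\tau f_X(v)\le\tau\operatorname{diam}T$.

Let $W$ be the number of pairs $(p,s)$ such that $p$ is active in round $s$. Then $m\le n+|Y|+|Z|W$.

**Lemma 5.** *If $X\supseteq P$ is $C$-gap-free for a constant $C$, then $W$, and hence $m$, is at most $2^{O(d)}|X|$.*

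*Proof.* Choose $X_1\subseteq X_{1/2}\subseteq\cdots$, where $X_s$ is a maximal $(s/2)$-separated subset of $X$. Put $c=4C+3$.

Let $p$ be active in round $s$. By (F1), $T=X\cap B(p,2s)$ has at least two points. If $T=X$, then $\varepsilon\le\operatorname{diam}P\le4s$. This occurs at $O(1)$ scales, and so for $O(n)$ pairs.

Otherwise some $x\in X$ satisfies $2s<|px|\le(4C+2)s$. Choose $u,v\in X_s$ within $s/2$ of $p,x$ respectively. They are distinct, both lie in $B(p,cs)$, and $|uv|\le cs$. Let $t\ge s$ be the largest scale with $u,v\in X_t$. Then $t/2\le|uv|\le cs$. At least one of $u,v$ first appears in $X_t$; charge $(p,s)$ to it.

A charged point $w$ determines $t$. This leaves $O(1)$ scales $s\in[t/(2c),t]$. For each of them, Lemma 1 leaves $2^{O(d)}$ leaders $p\in B(w,cs)$. ∎

**Proof of (A3).** Apply Lemma 5 with $X=M'$. ∎

**Running time.** Build the split tree, and maintain the growing set by Lemma 2, starting from $\{o\}$. In round $s$ the set is $s$-sparse: the leaders are sparse by Lemma 1, and the Steiner points and the cage by their separation.

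In round 1, use the anchor $o$ throughout. Afterwards, anchor $p$ and $p+sz$ at the leader that $p$ had in round $2s$. This leader is within $(5+2\varepsilon)s\le6s$ of both. A single operation now inserts a leader or cage point, tests a leader for activity, or tries a Steiner point.

By (F1) and (F2), a leader active in round $s\le\frac12$ lies in a cluster whose leader was active in round $2s$. So does every new leader. We therefore descend the split tree only from those clusters, and test only the resulting leaders. Over all rounds, this makes $O(n+W)$ visits to tree nodes. The total time is
$$O(dn\log n)+2^{O(d)}(n+W).$$
Since $M$ is well-spaced, Lemma 5 with $X=M$ gives $W\le2^{O(d)}m$. ∎

**Proof of (A4).** Let $uv$ be a Delaunay edge, with $v$ added later, in round $t$. Either $t=1$, or $v$ is $2t$-fine by (F4). By (1) and Lemma 3, $|uv|\le4(1+\varepsilon)t\le12t$. Thus $u$ and $v$ were linked when $v$ was inserted.

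In particular, $f_M(v)$ is the length of the shortest link ever made at $v$. Let $G$ consist of all links $uv$ ever made that satisfy $|uv|\le\tau\min\{f_M(u),f_M(v)\}$. It is computed in time $2^{O(d)}m$, and it contains every Delaunay edge by (1) and (A1).

Each neighbor $u$ of $v$ in $G$ lies in $B(v,\tau f_M(v))$ and has $f_M(u)\ge|uv|/\tau\ge f_M(v)/\tau$. So $v$ has at most $(2\tau^2+1)^d$ neighbors. ∎

This proves part (A).

## 5. The hierarchy

By Lemma 5 with $X=P$, the output has size $2^{O(d)}n$ whenever the input is gap-free. We therefore cut $P$ into gap-free pieces and apply part (A) to each. Put $L=60/(\varepsilon\eta)$, and write $\operatorname{sep}$ for $\operatorname{sep}_P$.

**Lemma 6.** *In time $2^{O(d)}n\log n$ one can compute the inclusion tree of a family $\mathcal F$ of subsets of $P$ with the following properties. It contains $P$, each member has at least two points, and any two members are nested or disjoint. For every $T\subsetneq P$ with $|T|\ge2$,*
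$$\operatorname{sep}(T)\ge4L\operatorname{diam}T
\ \Longrightarrow\ T\in\mathcal F
\ \Longrightarrow\ \operatorname{sep}(T)\ge L\operatorname{diam}T. \tag{3}$$

*Proof.* We first build a sparse graph $H$ on $P$ by Lemma 2. Start with the single cluster $P$ and its leader. While some cluster is not a singleton, let $s$ be the largest cluster width, found with a heap, and run a round of scale $s$. In this round, pass to the $(s/2)$-clusters and insert each new leader, anchored at its previous leader. Lemma 1 gives the required sparsity. Let $H$ consist of the $2^{O(d)}n$ links made. We claim that
$$\text{every nonempty }T\subsetneq P\text{ is left by an edge of }H\text{ of length at most }2\operatorname{sep}(T). \tag{4}$$

Take $u\in T$ and $v\notin T$ at distance $g=\operatorname{sep}(T)$. The first round has scale at least $g$. Consider the last round whose scale $s$ is at least $g/2$. After it, all clusters have width less than $g/2$. The leaders $u',v'$ of $u,v$ then satisfy $u'\in T$, $v'\notin T$ and $|u'v'|\le2g\le4s$. All rounds so far had scale at least $s$, so $u'$ and $v'$ are linked. This proves (4).

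Now run Kruskal's algorithm on $H$, merging components along edges in order of increasing length. Each component keeps one of its points as a center, together with its radius $\rho$ about that center. In a merge, keep the center of the component with more points, and relabel and scan the other. These scans cost $O(dn\log n)$ in total.

When a component $T$ is merged, the edge used is a shortest edge leaving it. If its length is $\ell$, then by (4),
$$\operatorname{sep}(T)\le\ell\le2\operatorname{sep}(T),\qquad \rho\le\operatorname{diam}T\le2\rho.$$
Put $T$ in $\mathcal F$ if $\ell\ge4L\rho>0$, by marking its node in the merge tree. Also put $P$ in $\mathcal F$. The displayed inequalities give the second implication of (3). They also give the first, provided that $T$ occurs as a component.

So suppose $\operatorname{sep}(T)\ge4L\operatorname{diam}T$, and pause when exactly the edges of length at most $2\operatorname{diam}T$ have been processed. By (4), distinct components are more than $\operatorname{diam}T$ apart, so $T$ lies in one component. No processed edge leaves $T$, so $T$ is that component. ∎

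For $S\in\mathcal F$, form the *piece* $Q_S$ from $S$ by collapsing each child of $S$ in $\mathcal F$ to its leader. Each piece $Q_S$ has at least two points and has the same leader as $S$. The pieces cover $P$, and one traversal of the merge tree lists them all. Their total size is $n+|\mathcal F|-1<2n$.

**Lemma 7.** *Every piece $Q_S$ is $16L$-gap-free.*

*Proof.* Write $\bar x\in Q_S$ for the image of $x\in S$. If $\bar x\ne\bar y$, then (3) bounds both $|x\bar x|$ and $|y\bar y|$ by $|xy|/L\le|xy|/4$. So $|xy|$ and $|\bar x\bar y|$ are within a factor 2 of each other.

Suppose $T\subsetneq Q_S$ has at least two points and $g=\operatorname{sep}_{Q_S}(T)>16L\operatorname{diam}T$. Let $T^*\subsetneq S$ be its preimage. Points of $T^*$ with different images are at most $2\operatorname{diam}T$ apart. So are points with the same image, since a child's diameter is less than its distance to any other point of $T$.

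The set $T^*$ is at distance at least $g/2$ from $S\setminus T^*$. If $S\neq P$, it is at distance at least $\operatorname{sep}(S)\ge\operatorname{diam}S\ge g$ from $P\setminus S$. Thus $\operatorname{sep}(T^*)\ge g/2\ge4L\operatorname{diam}T^*$, and $T^*\in\mathcal F$. But then $T^*$ lies in a child of $S$ and collapses to one point, a contradiction. ∎

**Proof of (B).** Apply part (A) to each piece $Q_S$, obtaining a layer $M_S$ and its graph. By Lemmas 5 and 7, $|M_S|\le2^{O(d)}|Q_S|$. Summing over the pieces gives the size and time bounds.

Arrange the layers by the tree of $\mathcal F$. Let $D_S\supseteq M_S$ be the ball $D$ used for $Q_S$, in the original coordinates. It is centered at the leader of $S$ and has radius at most $(5/\varepsilon)\operatorname{diam}S$.

Let $T$ be a child of $S$, with leader $p$. Then $p\in M_S\cap M_T$, and (A2) and (3) give
$$\eta f_{M_S}(p)\ \ge\ \frac{\eta}{12}f_{Q_S}(p)\ \ge\ \frac{\eta}{12}\operatorname{sep}(T)\ \ge\ \frac5\varepsilon\operatorname{diam}T.$$
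Hence
$$D_T\subseteq B(p,\eta f_{M_S}(p))\subseteq D_S.$$
The second inclusion holds because $|op|\le\varepsilon$ and $f_{M_S}(p)\le2\varepsilon$ in the normalized coordinates of $Q_S$. By induction, every layer in the subtree of $T$ lies in $B(p,\eta f_{M_S}(p))$.

Since $\eta<\frac12$, the balls $B(v,\eta f_{M_S}(v))$, for $v\in M_S$, are pairwise disjoint. So layers in the subtrees of different children are disjoint, and a layer in the subtree of $T$ can share only $p$ with $M_S$. If it does, it also shares $p$ with $M_T$, and induction on the length of the path puts $p$ in every layer between them. Both hierarchy conditions hold. ∎

Each layer's graph is connected, and adjacent layers share a vertex. Their union is therefore a single connected graph with $2^{O(d)}n$ edges.

## References

[1] M. Bern, D. Eppstein, J. Gilbert. Provably good mesh generation. *J. Comput. Syst. Sci.* 48, 1994.

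[2] P. B. Callahan, S. R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. *J. ACM* 42, 1995.

[3] O. Chubet, D. R. Sheehy, S. Sheth. Simple construction of greedy trees and greedy permutations. arXiv:2412.02554, 2024.

[4] S. Har-Peled, M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. *SIAM J. Comput.* 35, 2006.

[5] S. Har-Peled, A. Üngör. A time-optimal Delaunay refinement algorithm in two dimensions. *SoCG*, 2005.

[6] B. Hudson, G. L. Miller, T. Phillips. Sparse Voronoi refinement. *15th International Meshing Roundtable*, 2006.

[7] B. Hudson, D. Türkoğlu. An efficient query structure for mesh refinement. *CCCG*, 2008.

[8] D. Krznaric, C. Levcopoulos. Computing hierarchies of clusters from the Euclidean minimum spanning tree in linear time. *FSTTCS*, 1995.

[9] M. Löffler, W. Mulzer. Triangulating the square and squaring the triangle: quadtrees and Delaunay triangulations are equivalent. *SODA*, 2011; arXiv:1205.4738.

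[10] G. L. Miller, T. Phillips, D. R. Sheehy. Beating the spread: time-optimal point meshing. *SoCG*, 2011.

[11] G. L. Miller, D. R. Sheehy, A. Velingker. A fast algorithm for well-spaced points and approximate Delaunay graphs. *SoCG*, 2013; arXiv:1304.0524.

[12] G. L. Miller, D. Talmor, S.-H. Teng, N. Walkington, H. Wang. Control volume meshes using sphere packing: generation, refinement and coarsening. *5th International Meshing Roundtable*, 1996.

[13] J. Ruppert. A Delaunay refinement algorithm for quality 2-dimensional mesh generation. *J. Algorithms* 18, 1995.
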